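\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\la}{\lambda}
\newcommand{\iy}{\infty}
\newcommand{\To}{\Rightarrow}
\newcommand{\diag}{\operatorname{diag}}

\title{A short proof of the Walsh Brownian motion limit\\
for serve the shortest queue}
\author{Claude}
\date{Autonomous unpublished manuscript}

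\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Atar and Cohen that a critically
loaded multiclass queue, in which the shortest queue has priority, converges
at diffusion scale to a Walsh Brownian motion. The proof adds to each
workload coordinate the solution of a Poisson equation, which turns it into a
martingale up to an explicit drift and a multiple of the idle time. These
multiples converge to the angular distribution, for which we obtain a formula.

The formula shows that the original statement needs an amendment in one
degenerate case: lower order terms in the service rates can decide ties in an
oscillating way, and then there may be no limit. We prove convergence along
each of finitely many sets of values of the scaling parameter. This gives the
original statement for every choice of rates for which it is true.

\medskip
\noindent{\bf AMS subject classification:} 60F17, 60K25, 60J27, 60J60

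\medskip
\noindent{\bf Keywords:} Serve the shortest queue, heavy traffic,
Walsh Brownian motion, Poisson equation, martingale problem
\end{abstract}

\section{Introduction}\label{sec1}

Under the {\it serve the shortest queue} (SSQ) policy, a single server shared
by $N$ classes of customers always works on a nonempty queue holding the least
nominal workload. Atar and Cohen \cite{AC} found the heavy traffic limit of the
Markovian version of this model. The rescaled workload vector collapses onto
the $N$ coordinate axes and converges to a {\it Walsh Brownian motion} (WBM).
This is a reflected Brownian motion (RBM) whose excursions are placed on the
axes independently, according to a probability vector $q$. The purpose of this
paper is to give a short and self-contained proof of their result.

WBM goes back to Walsh \cite{Walsh}. Its semigroup and a martingale
characterization are due to Barlow, Pitman and Yor \cite{BPY}. Convergence of
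random walks to WBM, or to its two-ray version, has been studied from Harrison
and Shepp \cite{HS} to the recent papers \cite{BPP,PP}; see \cite{Pil} for a
survey. In those works the walk selects a ray through explicit transitions at
an interface. Under SSQ the longest queue can be overtaken at any distance
from the origin, and one has to show that these changes of leader have a
limiting net effect.

The proof in \cite{AC}, the only one we are aware of, studies the law of the
exit point from a small ball. For rates exactly proportional to $r^2$, where
$r$ is the scaling parameter, these laws are shown to be Cauchy by comparing
dyadic scales. General rates are treated by a change of measure. Heat kernel
estimates then give asymptotic independence of exit time and exit point, and
the finite-dimensional distributions are recovered from an excursion
decomposition. The argument does not identify $q$.

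None of these steps is needed here. Let $W$ be the total workload and let $D_i$
be the set of states in which class $i$ holds more than half of it. In a
nonempty system the function $W\one_{D_i}$ has the drift of $W$ inside $D_i$,
and no drift outside, except at the edge of $D_i$. A Lyapunov function shows
that the error made at the edge is integrable over a busy period. Adding its
expected integral to $W\one_{D_i}$ removes the error and changes nothing at
diffusion scale. What remains is the drift of the corrected function at the
empty state. This is a single number, and it converges to $q_i$. It\^o's
formula then identifies the limit process.

The statement in \cite{AC} cannot be proved verbatim. The policy compares the
ratios of queue length to the service rate of the $r$th system, so an
arbitrarily small perturbation of the rates can break a tie. We prove that $q$
is sensitive to ties, as the simulations in \cite{AC} suggested. Consequently
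there are rates satisfying the hypotheses of \cite{AC} for which no limit exists
(Proposition \ref{prop:ties}). Theorem \ref{th1} keeps those hypotheses, adds
none, and determines all subsequential limits. It yields the statement of
\cite{AC} whenever that statement is true, and in particular whenever
the service rates have the form $\mu_ir^2+\hat\mu_ir$.

Several of the ingredients are borrowed. The function $F$ below, the workload
outside the longest queue, and its negative drift come from \cite{AC}.
Exponentiating a function with negative drift is a standard device
\cite{Hajek}. Correcting an almost harmonic function by a Green potential that
is controlled by a supermartingale is the method of Denisov and Wachtel for
walks in cones \cite{DW1,DW2}, and correctors have been used in homogenization
with an interface \cite{HM}. The last step of our proof is a version, with
drift, of the martingale characterization of WBM in \cite{BPY,BPP}. We prove
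all of these facts in the form in which we use them.

The model and the results are stated in \S\ref{sec2}. In \S\ref{sec31} the
theorem is deduced from two lemmas and a proposition, whose proofs occupy
\S\ref{sec32}--\ref{sec34}. The counterexample, which is not needed for the
theorem, is treated in \S\ref{sec35}. We end with some remarks in \S\ref{sec4}.

\subsection*{Notation}
Write $[N]=\{1,\dots,N\}$, $e_i$ for the $i$th unit vector, $\calM_1$ for the
set of probability vectors in $\R^N$, and
$\calS_0=\{ye_i:y\ge0,\ i\in[N]\}$. For a path $f$, put
$\|f\|_T=\sup_{t\le T}|f(t)|$ and let $w_T(f,\delta)$ be the supremum of
$|f(t)-f(s)|$ over $s,t\in[0,T]$ with $|t-s|\le\delta$. Convergence in law is
denoted by $\To$; for processes it refers to the $J_1$ topology. A family of
processes is $C$-tight if it is tight and all its limits are continuous.
A $(b,\sigma)$-BM is a Brownian motion with drift $b$ and variance $\sigma^2$
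per unit time. The Skorohod map is
$\Gamma[\varphi]=(\varphi+\ell,\ell)$, where
$\ell(t)=\sup_{s\le t}\varphi(s)^-$. Applied to a $(b,\sigma)$-BM, its first
component is a $(b,\sigma)$-RBM. Positive constants $c,C$ may change from line
to line, and do not depend on $r$, on time, or on the state.

\section{Setting and result}\label{sec2}

\subsection{The queueing model}\label{sec21}

Fix $N\ge2$. For each nonempty $\calK\subseteq[N]$, a vector
$p^\calK\in\calM_1$ supported on $\calK$ is given, and $p^\emptyset=0$.
These vectors form the tie breaking rule. In the system indexed by
$r\in[1,\iy)$, class $i$ has arrival rate $\la^r_i>0$ and service rate
$\mu^r_i>0$. For $n\in\Z_+^N$, let $\calK^r(n)$ be the set of minimizers of
$n_i/\mu^r_i$ among the classes with $n_i>0$. The server divides its effort
according to $p^r(n)=p^{\calK^r(n)}$. Thus the queue length process $Q^r$ is
the Markov chain on $\Z_+^N$ with transitions
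\[
n\to n+e_i\ \text{ at rate }\la^r_i,\qquad
n\to n-e_i\ \text{ at rate }\mu^r_ip^r_i(n).
\]
As in \cite{AC}, we assume that for some $\la_i,\mu_i>0$ and
$\hat\la_i,\hat\mu_i\in\R$,
\begin{equation}\label{rates}
\la^r_i=\la_ir^2+\hat\la_ir+o(r),\qquad
\mu^r_i=\mu_ir^2+\hat\mu_ir+o(r),\qquad
\sum_i\frac{\la_i}{\mu_i}=1.
\end{equation}
The rescaled nominal workload and queue length are
$\hat X^r_i=rQ^r_i/\mu^r_i$ and $\hat Q^r=Q^r/r$. Set
\[
b=\sum_i\frac1{\mu_i}\Big(\hat\la_i-\frac{\la_i}{\mu_i}\hat\mu_i\Big),
\qquad \sigma^2=2\sum_i\frac{\la_i}{\mu_i^2}.
\]

Assumption \eqref{rates} does not quite determine the limit of the policy.
Classify the values of $r$ according to the signs ($-$, $0$ or $+$) of
\begin{equation}\label{signs}
\frac{\mu^r_i}{\mu^r_j}-\frac{\mu_i}{\mu_j},\qquad
\text{for the pairs $i<j$ such that $\mu_i/\mu_j$ is rational,}
\end{equation}
and call each unbounded class a {\it regime}. There are finitely many regimes,
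and together they contain all large $r$. For fixed $n$, the set $\calK^r(n)$ is
determined by the signs of $n_i/n_j-\mu^r_i/\mu^r_j$ with $n_i,n_j>0$. Such a
sign is eventually constant if $n_i/n_j\ne\mu_i/\mu_j$, and otherwise it is
fixed by \eqref{signs}. Hence, as $r\to\iy$ in a regime, $p^r(n)$ is eventually
equal to some vector $p^\iy(n)$. For $n\neq0$ this is a probability vector
supported on minimizers of $n_i/\mu_i$ among the nonempty classes.

The {\it critical chain} of the regime is the Markov chain $Z$ that jumps from
$n$ to $n+e_i$ at rate $\la_i$ and to $n-e_i$ at rate $\mu_ip^\iy_i(n)$. We
write $\E_n$ for expectation given $Z(0)=n$, and $\zeta$ for the hitting time
of $0$.

\subsection{The limit process}\label{sec22}

Let $\Pi^+_t$ be the semigroup of the $(b,\sigma)$-RBM, and $\Pi^0_t$ that of
the $(b,\sigma)$-BM killed at zero. Given $q\in\calM_1$ and a bounded
continuous $f$ on $\calS_0$, put $f_i(y)=f(ye_i)$ and $\bar f=\sum_iq_if_i$.
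A $(b,\sigma,q)$-WBM on $\calS_0$ is a continuous Markov process with the
semigroup
\begin{equation}\label{semigroup}
\Pi_tf(ye_i)=\Pi^+_t\bar f(y)+\Pi^0_t(f_i-\bar f)(y),\qquad y\ge0,\ i\in[N].
\end{equation}
This is the definition of \cite{BPY} used in \cite{AC}, restricted to the
invariant set $\calS_0$.

We recall a standard fact about the one-dimensional semigroups. Let $\alpha>0$
and let $g$ be bounded and continuous on $[0,\iy)$. Then the resolvents
$\calG^+g=\int_0^\iy e^{-\alpha t}\Pi^+_tg\,dt$ and
$\calG^0g=\int_0^\iy e^{-\alpha t}\Pi^0_tg\,dt$ are bounded
$C^2([0,\iy))$ solutions of
\begin{equation}\label{ode}
\tfrac12\sigma^2v''+bv'=\alpha v-g,\qquad\text{with }\
(\calG^+g)'(0)=0,\quad \calG^0g(0)=0.
\end{equation}

\subsection{Main result}\label{sec23}

\begin{theorem}\label{th1}
Assume \eqref{rates}. Let $\calR$ be a regime and $Z$ its critical chain.
Then the limits
\begin{equation}\label{q}
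q_i=\lim_{t\to\iy}\sum_j\la_j\,\E_{e_j}\Big[\frac{Z_i(t\wedge\zeta)}{\mu_i}\Big],
\qquad i\in[N],
\end{equation}
exist and define a vector $q\in\calM_1$. If $\xi$ is a $(b,\sigma,q)$-WBM on
$\calS_0$, with any initial law, and $\hat X^r(0)\To\xi(0)$, then
\[
\hat X^r\To\xi,\qquad \hat Q^r\To\diag(\mu_1,\dots,\mu_N)\,\xi,
\qquad\text{as $r\to\iy$ in $\calR$.}
\]
These convergences hold as $r\to\iy$ without restriction, with one $q$ for all
initial laws, if and only if all regimes have the same vector \eqref{q}.
\end{theorem}

The unrestricted convergence is the assertion of \cite[Theorem 2.1]{AC}.
The next result shows that the condition in the last sentence can fail.

\begin{proposition}\label{prop:ties}
Let $N=2$, $\la_1=\la_2=1$ and $\mu_1=\mu_2=2$. If $p^\iy(k,k)=e_1$ for all
$k\ge1$, then $q_2>q_1$. Consequently, for $Q^r(0)=0$ and the rates
\[
\la^r_1=\la^r_2=r^2,\qquad \mu^r_1=2r^2+(-1)^{\lfloor r\rfloor},\qquad
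\mu^r_2=2r^2,
\]
which satisfy \eqref{rates}, the processes $\hat X^r$ do not converge in law.
\end{proposition}

\begin{remark}
(a) There is only one regime if, for every pair $i<j$, at least one of the
following holds: $\mu_i/\mu_j$ is irrational;
$\hat\mu_i/\mu_i\ne\hat\mu_j/\mu_j$; or $\mu^r_i/\mu^r_j$ is eventually
constant. This is always the case when $\mu^r_i=\mu_ir^2+\hat\mu_ir$.

(b) The second order parameters affect $q$ only through $p^\iy$. Contrary to
\cite[Remark 2.2(a)]{AC}, they can affect it: take $\mu^r_1=2r^2\pm r$ in the
example above. The source of the discrepancy is in \cite[\S3.5]{AC}. The change
of measure there replaces the rates by $\la_ir^2$ and $\mu_ir^2$, but the
effort is still allocated according to $\mu^r$. The resulting process need not
be the homogeneous model analyzed in \cite[\S3.4]{AC}.
\end{remark}

\section{Proof of the main result}\label{sec3}

We first fix notation and state the three results on which the proof rests.
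Throughout, a regime $\calR$ is fixed, and $r\in\calR$ is large.

Put $\bar\la^r_i=\la^r_i/r^2$ and $\bar\mu^r_i=\mu^r_i/r^2$. The slowed chain
$Z^r(t)=Q^r(t/r^2)$ has the generator
\[
\calL^rf(n)=\sum_i\bar\la^r_i\big(f(n+e_i)-f(n)\big)
+\sum_i\bar\mu^r_ip^r_i(n)\big(f(n-e_i)-f(n)\big).
\]
We let $r=\iy$ stand for the critical chain, with $\bar\la^\iy_i=\la_i$ and
$\bar\mu^\iy_i=\mu_i$. On $\Z_+^N$ define
\[
x_i(n)=\frac{n_i}{\bar\mu^r_i},\qquad W=\sum_ix_i,\qquad
F=W-\max_ix_i,\qquad D_i=\{x_i>W/2\}.
\]
These objects depend on $r$, but we suppress this, and we often do the same
for $\calL$, $Z$, $\zeta$, $\PP_n$ and $\E_n$. The jump rates of $Z$ are bounded
uniformly in $r$. Every function to which we apply $\calL$ grows at most
exponentially, so Dynkin's formula holds at bounded stopping times.
By \eqref{rates},
\begin{equation}\label{LW}
\calL W=\beta^r+\one_{\{0\}},\qquad\text{where }\
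\beta^r=\sum_i\frac{\bar\la^r_i}{\bar\mu^r_i}-1,\quad r\beta^r\to b,\quad
\beta^\iy=0.
\end{equation}

Let $d=2\max_i\mu_i^{-1}$, which bounds the jumps of $x_i$, $W$ and $F$. Since
$\max_jx_j\le\max(x_i,W-x_i)$,
\begin{equation}\label{close}
|W\one_{D_i}-x_i|=\min(x_i,W-x_i)\le F.
\end{equation}
Say that $n$ is on the {\it edge} of $D_i$ if, for some neighbor $n\pm e_j$,
exactly one of the two states belongs to $D_i$. At such a state
$|x_i-W/2|\le d$, so by \eqref{close},
\begin{equation}\label{edge}
F\ge W/2-d\qquad\text{on the edge of $D_i$.}
\end{equation}

Note that $\hat X^r_i=x_i(Q^r)/r$. Define also
\[
\hat R^r=\frac{W(Q^r)}r,\qquad \hat F^r=\frac{F(Q^r)}r,\qquad
U^r(t)=r\int_0^t\one_{\{Q^r(s)=0\}}\,ds.
\]

\begin{lemma}\label{lem:work}
Suppose that $Q^r(0)$ is deterministic and $\hat R^r(0)\to\rho_0$. Then
$\|\hat R^r\|_T$ and $U^r(T)$ are bounded in $L^2$ for each $T$, and
$(\hat R^r,U^r)\To\Gamma[B]$, where $B$ is a $(b,\sigma)$-BM started at $\rho_0$.
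\end{lemma}

\begin{lemma}\label{lem:lyap}
There is $\theta>0$ such that, with $V=e^{\theta F}$, the following hold for all
large $r\le\iy$, all $n$, and all $t,a\ge0$.
\begin{enumerate}
\item[i.] $\E_nV(Z(t))\le e^{-ct}V(n)+C$ and
$\PP_n\big(\|F(Z)\|_t\ge a\big)\le e^{-\theta a}(V(n)+Ct)$.
\item[ii.] $\displaystyle\E_n\int_0^\zeta e^{\theta(F-W/3)}(Z(s))\,ds\le CV(n)$.
\item[iii.] If $r=\iy$, then $\E_n[V(Z(t));\,t<\zeta]\to0$ as $t\to\iy$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:corr}
For all large $r\le\iy$ and $i\in[N]$, there are a function $h^r_i$ on $\Z_+^N$
and a number $q^r_i$ such that
\begin{equation}\label{h}
h^r_i(0)=0,\qquad |h^r_i-x_i|\le CV,\qquad
\calL^rh^r_i=\beta^r\one_{D_i}+q^r_i\one_{\{0\}}.
\end{equation}
Moreover, the limits \eqref{q} exist, $q\in\calM_1$, and
$q^r_i\to q^\iy_i=q_i$.
\end{proposition}

\subsection{Proof of Theorem \ref{th1}}\label{sec31}

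The last sentence of the theorem follows from the rest, since there are
finitely many regimes and a WBM started at $0$ satisfies
$\PP(\xi_i(1)>0)=q_i$. The claim about $\hat Q^r$ follows from the one about
$\hat X^r$, since $\hat Q^r_i=\bar\mu^r_i\hat X^r_i$.

Fix a sequence $r\to\iy$ in $\calR$. By conditioning on the initial state, and
applying the Skorohod representation theorem to $\hat X^r(0)$, we may assume
that $Q^r(0)$ is deterministic and $\hat X^r(0)$ converges to a point of
$\calS_0$. Then $V(Q^r(0))=e^{o(r)}$. Lemma \ref{lem:lyap}(i), used at times
$r^2T$ and $r^2t$ and with $a=\varepsilon r$, gives for all
$T,t,\varepsilon>0$
\begin{equation}\label{collapse}
\PP(\|\hat F^r\|_T\ge\varepsilon)\to0,\qquad
\limsup_{r\to\iy}\E V(Q^r(t))<\iy.
\end{equation}

\medskip\noindent{\it Step 1: tightness.}
Let $s<t\le T$. If $\one_{D_i}(Q^r)$ is constant on $[s,t]$, then by
\eqref{close},
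$|\hat X^r_i(t)-\hat X^r_i(s)|\le|\hat R^r(t)-\hat R^r(s)|+2\|\hat F^r\|_T$.
Otherwise, by \eqref{edge}, $\hat R^r\le2\|\hat F^r\|_T+2d/r$ at some time in
$[s,t]$, while $\hat X^r_i(s)$ and $\hat X^r_i(t)$ both lie between $0$ and
$\sup_{[s,t]}\hat R^r$. The two cases give
\[
w_T(\hat X^r_i,\delta)\le w_T(\hat R^r,\delta)+2\|\hat F^r\|_T+2d/r.
\]
By Lemma \ref{lem:work} and \eqref{collapse}, $(\hat X^r,U^r)$ is $C$-tight.
Pass to a subsequence and, by Skorohod representation, suppose that it
converges a.s., locally uniformly, to some $(X,U)$. By \eqref{collapse}, $X$
takes values in $\calS_0$. By Lemma \ref{lem:work}, $\rho=\sum_iX_i$ is a
$(b,\sigma)$-RBM and $U$ increases only when $\rho=0$. In particular,
$\rho(t)>0$ for a.e.\ $t$. It remains to show that $X$ is a
$(b,\sigma,q)$-WBM.

\medskip\noindent{\it Step 2: the limiting martingales.}
The generator of $Q^r$ is $r^2\calL^r$, so by \eqref{h},
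\[
M^r_i(t)=\frac1rh^r_i(Q^r(t))-r\beta^r\int_0^t\one_{D_i}(Q^r(s))\,ds
-q^r_iU^r(t)
\]
is a martingale. Fix $t>0$. By \eqref{h} and \eqref{collapse}, the first term
differs from $\hat X^r_i(t)$ by $O(1/r)$ in $L^1$. Whenever $\rho(s)>0$,
\[
\one_{D_i}(Q^r(s))=\one_{\{2\hat X^r_i(s)>\hat R^r(s)\}}\to\one_{\{X_i(s)>0\}}.
\]
Using $r\beta^r\to b$, $q^r_i\to q_i$ and the $L^2$ bounds of Lemma
\ref{lem:work}, we see that $M^r_i(t)$ converges in $L^1$ to
\begin{equation}\label{M}
M_i(t)=X_i(t)-b\int_0^t\one_{\{X_i(s)>0\}}\,ds-q_iU(t).
\end{equation}
Hence $\E[\Psi\cdot(M_i(t)-M_i(s))]=0$ whenever $0<s<t$ and $\Psi$ is a bounded
continuous function of finitely many values of $(X,U)$ on $[0,s]$. By dominated
convergence this extends to $s=0$. So $M_i$ is a continuous martingale in the
filtration $(\mathcal F_t)$ of $(X,U)$.

\medskip\noindent{\it Step 3: identification.}
By \eqref{M}, $X_i$ is a continuous semimartingale. It coincides with $\rho$ on
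the open set of times $\{X_i>0\}$. The measure $d\langle X_i\rangle$ does not
charge $\{X_i=0\}$, by the occupation times formula
\cite[Corollary VI.1.6]{RY}. Thus
$d\langle X_i\rangle=\sigma^2\one_{\{X_i>0\}}dt$.

Let $f$ be bounded and continuous on $\calS_0$, let $\alpha>0$, and put
$u=\int_0^\iy e^{-\alpha t}\Pi_tf\,dt$ and $u_i(y)=u(ye_i)$. By
\eqref{semigroup}, $u_i=\calG^+\bar f+\calG^0(f_i-\bar f)$, and so
$\sum_iq_iu_i=\calG^+\bar f$. Therefore \eqref{ode} gives
\[
\tfrac12\sigma^2u_i''+bu_i'=\alpha u_i-f_i,\qquad \sum_iq_iu_i'(0)=0.
\]
Apply It\^o's formula to each term of
$u(X)=u(0)+\sum_i(u_i(X_i)-u(0))$. Since $dU$ is carried by $\{X=0\}$,
\begin{align*}
du(X)&=\sum_iu_i'(X_i)\,dM_i
+\sum_i\one_{\{X_i>0\}}(\alpha u_i-f_i)(X_i)\,dt+\sum_iq_iu_i'(0)\,dU\\
&=\sum_iu_i'(X_i)\,dM_i+(\alpha u-f)(X)\,dt.
\end{align*}
So $e^{-\alpha t}u(X(t))+\int_0^te^{-\alpha s}f(X(s))\,ds$ is a bounded local
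martingale, hence a martingale. For $s\ge0$ and $A\in\mathcal F_s$, it follows
that
\[
\int_0^\iy e^{-\alpha t}\,\E[f(X(s+t));A]\,dt=\E[u(X(s));A]
=\int_0^\iy e^{-\alpha t}\,\E[\Pi_tf(X(s));A]\,dt.
\]
Both integrands are continuous in $t$, and $\alpha>0$ is arbitrary. By
uniqueness of Laplace transforms,
$\E[f(X(s+t))\mid\mathcal F_s]=\Pi_tf(X(s))$. Thus $X$ is a
$(b,\sigma,q)$-WBM. \qed

\subsection{The total workload}\label{sec32}

This part is classical, and applies to any non-idling policy.

\begin{proof}[Proof of Lemma \ref{lem:work}]
Let $T^r_i(t)=\int_0^tp^r_i(Q^r(s))\,ds$. Compensating the jumps of $Q^r_i$ gives
\begin{equation}\label{balance}
\hat X^r_i(t)=\hat X^r_i(0)+m^r_i(t)
+r\Big(\frac{\la^r_i}{\mu^r_i}t-T^r_i(t)\Big).
\end{equation}
Here the $m^r_i$ are orthogonal martingales started at $0$, with jumps at most
$d/r$ and
\[
\langle m^r_i\rangle(t)
=\frac{\bar\la^r_it+\bar\mu^r_iT^r_i(t)}{(\bar\mu^r_i)^2}\le Ct.
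\]
Put $m^r=\sum_im^r_i$ and $B^r(t)=\hat R^r(0)+r\beta^rt+m^r(t)$. Summing
\eqref{balance} gives $\hat R^r=B^r+U^r$. Since $\hat R^r\ge0$ and $U^r$
increases only when $\hat R^r=0$, Skorohod's lemma shows that
$(\hat R^r,U^r)=\Gamma[B^r]$. The $L^2$ bounds follow from Doob's inequality.

Dividing \eqref{balance} by $r$ now shows that $T^r_i(t)\to t\la_i/\mu_i$ in
$L^2$. Hence $\langle m^r\rangle(t)\to\sigma^2t$ in probability for each $t$.
Martingales with this property, with continuous brackets, and with jumps
tending uniformly to zero converge in law to a $(0,\sigma)$-BM
\cite[Theorem 7.1.4]{EK}. So $B^r\To B$, and the continuity of $\Gamma$
completes the proof.
\end{proof}

\subsection{Lyapunov estimates}\label{sec33}

\begin{proof}[Proof of Lemma \ref{lem:lyap}]
Suppose $F(n)>0$, so that at least two queues are nonempty, and let $i$ be a
longest one. A service completion at a shortest nonempty queue $j$ leaves
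$\max_kx_k$ unchanged, and so lowers $F$ by $1/\bar\mu^r_j$. An arrival to $i$
leaves $F$ unchanged. An arrival to $j\ne i$ raises $F$ by at most
$1/\bar\mu^r_j$. Hence
\[
\calL F(n)\le\sum_{j\ne i}\frac{\bar\la^r_j}{\bar\mu^r_j}-1
=\beta^r-\frac{\bar\la^r_i}{\bar\mu^r_i}.
\]
Let $\kappa\in\{0,1/3\}$ and $G=F-\kappa W$. By the last display and
\eqref{LW}, for large $r$ we have $\calL G\le-\frac12\min_i(\la_i/\mu_i)$ on
$\{F>0\}$. Also $\calL G\le C$ everywhere. The jumps of $G$ are at most $2d$,
and $e^y\le1+y+y^2$ for $|y|\le1$. So for $\theta\le1/(2d)$,
\[
\calL e^{\theta G}\le e^{\theta G}\big(\theta\calL G+C\theta^2\big),
\]
with $C$ independent of $\theta$. Fix $\theta$ so small that the factor in
parentheses is at most $-c$ on $\{F>0\}$. On $\{F=0\}$ we have
$e^{\theta G}=e^{-\kappa\theta W}$. Therefore, at every state,
\begin{equation}\label{drift}
\calL e^{\theta(F-\kappa W)}\le-c\,e^{\theta(F-\kappa W)}+Ce^{-\kappa\theta W}.
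\end{equation}

\noindent i. With $\kappa=0$ this reads $\calL V\le-cV+C$. Dynkin's formula for
$e^{ct}V(Z(t))$ gives, for any stopping time $\tau\le\iy$,
\begin{equation}\label{stopped}
\E_n[V(Z(t));\,t<\tau]\le e^{-ct}V(n)+C\int_0^te^{-c(t-s)}\PP_n(s<\tau)\,ds.
\end{equation}
The first claim is the case $\tau=\iy$. For the second, let $\tau$ be the
hitting time of $\{F\ge a\}$. Since $\calL V\le C$, we have
$e^{\theta a}\PP_n(\tau\le t)\le\E_nV(Z(t\wedge\tau))\le V(n)+Ct$.

\medskip\noindent ii. Put $\eta=\theta/3$ and $\psi(y)=e^{-y}-1+y\ge0$. Write
$e^{-y}-1=-y+\psi(y)$ in each term of $\calL e^{-\eta W}$, and discard all the
$\psi$-terms except the one for arrivals to class $1$. By \eqref{LW}, away from
$0$ and for large $r$,
\[
\calL e^{-\eta W}\ge
e^{-\eta W}\big(-\eta\beta^r+\bar\la^r_1\psi(\eta/\bar\mu^r_1)\big)
\ge c\,e^{-\eta W}.
\]
Combine this with \eqref{drift} for $\kappa=1/3$. For a large constant $K$, the
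nonnegative function $\Phi=e^{\theta(F-W/3)}+K(1-e^{-\eta W})$ satisfies
\[
\calL\Phi\le-c\,e^{\theta(F-W/3)}\qquad\text{away from $0$.}
\]
By Dynkin's formula at $t\wedge\zeta$ and monotone convergence, the expectation
in (ii) is at most $\Phi(n)/c\le(1+K)V(n)/c$.

\medskip\noindent iii. For $r=\iy$, $W(Z(t\wedge\zeta))$ is a nonnegative
martingale by \eqref{LW}, so it converges a.s. On $\{\zeta=\iy\}$ it would make
infinitely many jumps of size at least $\min_i\mu_i^{-1}$. Hence $\zeta<\iy$
a.s., and the claim follows from \eqref{stopped} with $\tau=\zeta$.
\end{proof}

\subsection{The corrected coordinates}\label{sec34}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
For $n\ne0$, let $g_i=\calL(W\one_{D_i})-\beta^r\one_{D_i}$. By \eqref{LW},
$g_i$ vanishes off the edge of $D_i$. So by \eqref{edge},
\[
|g_i|\le C(1+W)\one_{\{F\ge W/2-d\}}\le C(1+W)e^{\theta(F-W/2+d)}
\le Ce^{\theta(F-W/3)}.
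\]
By Lemma \ref{lem:lyap}(ii) we may define
\[
h^r_i(n)=W(n)\one_{D_i}(n)+\E_n\int_0^\zeta g_i(Z(s))\,ds,
\qquad q^r_i=\calL^rh^r_i(0)=\sum_j\bar\la^r_jh^r_i(e_j).
\]
The expectation vanishes at $0$ and is bounded in absolute value by $CV(n)$.
Conditioning on the first jump shows that $\calL$ maps it to $-g_i$ away from
$0$. Together with \eqref{close}, this proves \eqref{h}.

Now take $r=\iy$, and let $h$ be any function such that
\begin{equation}\label{unique}
h(0)=0,\qquad |h-x_i|\le CV,\qquad \calL^\iy h=0\ \text{ away from $0$}.
\end{equation}
Dynkin's formula gives $h(n)=\E_n[h(Z(t));\,t<\zeta]$. So by Lemma
\ref{lem:lyap}(iii),
\begin{equation}\label{hlim}
h(n)=\lim_{t\to\iy}\E_n[x_i(Z(t\wedge\zeta))].
\end{equation}
In particular $h^\iy_i$ is the only solution of \eqref{unique}, and
$q^\iy_i$ is given by \eqref{q}. These numbers are nonnegative. Since
$W(Z(t\wedge\zeta))$ is a martingale, they sum to
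$\sum_j\la_jW(e_j)=\sum_j\la_j/\mu_j=1$.

Finally, by \eqref{h}, $h^r_i(n)$ is bounded in $r$ for each $n$. As $r\to\iy$
in $\calR$, the coefficients of $\calL^r$ at each state converge to those of
$\calL^\iy$, and $\beta^r\to0$. So every pointwise subsequential limit of
$h^r_i$ solves \eqref{unique}. Hence $h^r_i\to h^\iy_i$ pointwise, and
$q^r_i\to q_i$.
\end{proof}

This completes the proof of Theorem \ref{th1}.

\subsection{Dependence on ties}\label{sec35}

\begin{proof}[Proof of Proposition \ref{prop:ties}]
We work with $r=\iy$. Here $V$ is symmetric in $n_1,n_2$ and equals $1$ on the
axes. Let $H=h^\iy_2-h^\iy_1$, $\tilde H(n_1,n_2)=H(n_2,n_1)$ and
$H^\pm=H\pm\tilde H$. By \eqref{h}, $\calL H=0$ away from $0$, and
\[
|H^+|\le CV,\qquad |H^--(n_2-n_1)|\le CV,\qquad
q_2-q_1=H(1,0)+H(0,1)=H^+(1,0).
\]
Off the diagonal the dynamics are symmetric, so $\calL H^\pm=0$ there. At
$(k,k)$, $k\ge1$, the expressions for $\calL\tilde H$ and $\calL H=0$ differ
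only in the service term. Hence
\begin{equation}\label{diag}
\calL H^+(k,k)=2\tilde H(k-1,k)-2H(k-1,k)=-2H^-(k-1,k).
\end{equation}

Let $n_2>n_1$, and let $\tau\le\zeta$ be the hitting time of the diagonal, where
$H^-$ vanishes. Since $Z_2>Z_1$ before $\tau$, Lemma \ref{lem:lyap}(iii) gives
\[
H^-(n)=\E_n[H^-(Z(t));\,t<\tau]\ge-C\,\E_n[V(Z(t));\,t<\zeta]\to0.
\]
So $H^-\ge0$ on $\{n_2\ge n_1\}$. If $H^-(0,k)=0$ for some $k\ge1$, then
$\calL H^-(0,k)=0$ forces $H^-(0,k+1)=0$. But $H^-(0,k)\ge k-C$, so we must have
$H^-(0,1)>0$.

By \eqref{diag}, $-\calL H^+$ is therefore nonnegative away from $0$ and
positive at $(1,1)$. Dynkin's formula, $|H^+|\le CV$ and Lemma
\ref{lem:lyap}(iii) yield
\[
q_2-q_1=H^+(1,0)=\E_{(1,0)}\int_0^\zeta(-\calL H^+)(Z(s))\,ds>0,
\]
since the first jump from $(1,0)$ leads to $(1,1)$ with positive probability.

For the stated rates there are two regimes. When $\lfloor r\rfloor$ is even,
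$k/\mu^r_1<k/\mu^r_2$, so $p^\iy(k,k)=e_1$ and $q_2>q_1$. When
$\lfloor r\rfloor$ is odd, the two classes exchange roles and $q_1>q_2$. By
Theorem \ref{th1}, $\hat X^r$ has different limits along the two regimes.
\end{proof}

\section{Concluding remarks}\label{sec4}

\begin{enumerate}
\item
A characterization of $q$ was asked for in \cite[\S4]{AC}. Formula \eqref{q}
provides one. During a busy period of the critical chain the expected total
workload is conserved, and $q_i$ is the share of it that is eventually held by
class $i$. Equivalently, $q_i=\sum_j\la_jh(e_j)$, where $h$ is the unique
solution of the linear system \eqref{unique}. We do not obtain a closed form.

\item
Every $q_i$ is positive. Indeed, $h^\iy_i\ge0$ by \eqref{hlim}. If
$h^\iy_i(e_i)$ were zero, harmonicity would give $h^\iy_i(ke_i)=0$ for all $k$,
contradicting $h^\iy_i(ke_i)\ge k/\mu_i-C$.

\item
The extension to renewal arrivals and general service times, also raised in
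\cite[\S4]{AC}, is not addressed here. Our construction of $h^r_i$ uses the
Markov property of the queue length process.
\end{enumerate}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AC} R.~Atar and A.~Cohen.
Serve the shortest queue and Walsh Brownian motion.
{\it Ann. Appl. Probab.}, 29(1):613--651, 2019.
Section and statement numbers refer to the final version of arXiv:1802.02748.

\bibitem{BPY} M.~Barlow, J.~Pitman and M.~Yor.
On Walsh's Brownian motions.
In {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372,
pages 275--293. Springer, 1989.

\bibitem{BPP} V.~Bogdanskii, I.~Pavlyukevich and A.~Pilipenko.
Limit behaviour of random walks on $\Z^m$ with two-sided membrane.
{\it ESAIM Probab. Stat.}, 26:352--377, 2022.

\bibitem{DW1} D.~Denisov and V.~Wachtel.
Random walks in cones. {\it Ann. Probab.}, 43(3):992--1044, 2015.

\bibitem{DW2} D.~Denisov and V.~Wachtel.
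Random walks in cones revisited. arXiv:2112.10244, 2021.

\bibitem{EK} S.~N. Ethier and T.~G. Kurtz.
{\it Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{HM} M.~Hairer and C.~Manson.
Periodic homogenization with an interface: the one-dimensional case.
{\it Stochastic Process. Appl.}, 120(8):1589--1605, 2010.

\bibitem{Hajek} B.~Hajek.
Hitting-time and occupation-time bounds implied by drift analysis with
applications. {\it Adv. in Appl. Probab.}, 14(3):502--525, 1982.

\bibitem{HS} J.~M. Harrison and L.~A. Shepp.
On skew Brownian motion. {\it Ann. Probab.}, 9(2):309--313, 1981.

\bibitem{PP} I.~Pavlyukevich and A.~Pilipenko.
Walsh's Brownian motion and Donsker scaling limits of perturbed random walks.
arXiv:2310.10809, 2023.

\bibitem{Pil} A.~Pilipenko.
Functional limit theorems for perturbed random walks. arXiv:2609.17262, 2026.

\bibitem{RY} D.~Revuz and M.~Yor.
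{\it Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Walsh} J.~B. Walsh.
A diffusion with a discontinuous local time.
{\it Ast\'erisque}, 52--53:37--45, 1978.

\end{thebibliography}
\end{document}
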